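# Stanley–Reisner models of Ehrhart functions beyond unimodular triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer and Dall realized the Ehrhart function of a relative polytopal complex with compressed cells as the Hilbert function of a relative Stanley–Reisner ideal. Their construction uses one simplicial complex, whose vertices are the lattice points, for all subcomplexes at once. We show that such a complex exists, with the correct homotopy type, for the $c$-th dilate of every $d$-dimensional lattice complex once $c>d/2$. This bound is sharp for every $d\ge3$, and it is about half the dilation needed even for normality. We also show that, for undilated complexes with normal cells, square-free ideals with one variable per lattice point always suffice. This characterizes the Ehrhart polynomials of such complexes.

## 1. Introduction

A *lattice complex* $C$ is a finite polytopal complex in $\mathbb R^N$ with vertices in $\mathbb Z^N$. Its nonempty polytopes are its *cells*, and $|C|$ is their union. For $k\ge1$ put $L_X(k)=\#(kX\cap\mathbb Z^N)$. Write $L_C=L_{|C|}$, and $L_{C/D}=L_C-L_D$ for a subcomplex $D$. A lattice polytope $P$ is *normal* if, for all $k$, every lattice point of $kP$ is a sum of $k$ lattice points of $P$.

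For an abstract simplicial complex $\Delta$, let $H_\Delta(k)$ count the monomials of degree $k$ whose support is a face. For $\Gamma\subseteq\Delta$, the difference $H_\Delta-H_\Gamma$ is the Hilbert function of the relative Stanley–Reisner ideal $I_{\Delta/\Gamma}$. For $k\geq 1$ we have $H_\Delta(k)=\sum_i f_i(\Delta)\binom{k-1}{i}$. The *$f^*$-vector* of an Ehrhart polynomial is defined by $L(k)=\sum_i f^*_i\binom{k-1}{i}$.

### Previous results

* Breuer and Dall [BD, Theorem 5] proved that $L_{C/D}$ is the Hilbert function of a relative Stanley–Reisner ideal if all cells are compressed. They use a unimodular triangulation, so there is one variable per lattice point.
* For normal cells they obtained monomial ideals in the same variables, but could not guarantee that these are square-free [BD, Theorem 12].
* Breuer [Br] proved that $f^*_i\ge0$ for every relative lattice complex. With [BD, Theorem 13], this removes the word "compressed" from the first result, and it is the best general result I know. However, the realization is a disjoint union of open simplices, built separately for each $D$. It uses $\sum_i(i+1)f_i^*$ variables and implies nothing beyond $f_i^*\in\mathbb Z_{\ge0}$.
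* The dilate $cC$ has a unimodular triangulation for some $c$ [KKMS], and in fact for all large $c$ [Liu]. These bounds depend on $C$, and [Liu] lists a factor depending only on $d=\dim C$ as an open problem. Normality holds for $c\ge d-1$ and can fail for all smaller $c$ [EW, BGT].

For a single normal polytope, it is classical that the $h^*$-vector is the $h$-vector of a simplicial complex, by the Cohen–Macaulay property and [St, Theorem II.3.3]. Further numerical results on polytopes and large dilates are in [BDHV, BW].

### New results

The following definition isolates what the construction of Breuer and Dall provides.

**Definition.** Let $\Gamma\subseteq\Delta$ be simplicial complexes, and let $\kappa$ assign a cell of $C$ to each vertex of $\Delta$. For a cell $F$, let $\Delta_F$ be the subcomplex induced on $\{v:\kappa(v)\subseteq F\}$, and put $\Gamma_F=\Gamma\cap\Delta_F$. These data form a *relative model* of $C$ if $\Delta=\bigcup_F\Delta_F$ and
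$$H_{\Delta_F}(k)-H_{\Gamma_F}(k)=L_F(k)\qquad\text{for all cells $F$ and all }k\ge1 .$$
They form a *model* if, in addition, $\Gamma=\{\emptyset\}$.

Put $\Delta_D=\{\emptyset\}\cup\bigcup_{F\in D}\Delta_F$. By Lemma 4 below, $L_{C/D}$ is the Hilbert function of $I_{\Delta/(\Delta_D\cup\Gamma)}$ for every $D$, and the vertices of a model are the lattice points of $|C|$. Every unimodular triangulation is a model.

For a lattice simplex with vertex set $\sigma\neq\emptyset$, let
$$\operatorname{Box}(\sigma)=\mathbb Z^{N+1}\cap\Big\{\sum_{v\in\sigma}\lambda_v\,(v,1):0<\lambda_v<1\Big\}.$$
Every lattice complex has a triangulation $T$ into lattice simplices that subdivides each cell. Let $s(T)$ be the largest $|\sigma|$ with $\sigma\in T$ and $\operatorname{Box}(\sigma)\ne\emptyset$, or $0$ if there is none. Then $s(T)\le d+1$, and $s(T)=0$ when $T$ is unimodular.

**Theorem 1.** *Let $C$ be any lattice complex of dimension $d$, and let $c\ge1$ be an integer.*

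*(a) $C$ has a relative model.*

*(b) If $c>d/2$, or more generally if $2c\ge s(T)$ for some $T$, then $cC$ has a model in which every $\Delta_F$ is contractible. For every subcomplex $D$ of $cC$, the complex $\Delta_D$ is homotopy equivalent to $|D|$.*

*(c) If $d\ge3$ and $c\le d/2$, there is a lattice $d$-simplex $P$ such that the face complex of $cP$ has no model.*

The theorem of Breuer and Dall is the case $s(T)=0$, $c=1$ of (b). Part (a) is an easy refinement of Breuer's theorem. The substance lies in (b) and (c). No theorem on unimodular triangulations can give (b), because for $d/2<c\le d-2$ the cells of $cC$ need not be normal (Example 6).

The second theorem removes the restriction in [BD, Theorem 12].

**Theorem 2.** *Let $C$ be a lattice complex with normal cells and $n$ lattice points. To each subcomplex $D$ one can assign a shifted simplicial complex $\Sigma(D)$, with vertices in $\{1,\dots,n\}$, such that:*

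1. *$D'\subseteq D$ implies $\Sigma(D')\subseteq\Sigma(D)$;*
2. *$H_{\Sigma(D)}(k)=L_D(k)$ for all $k\ge1$;*
3. *$\Sigma(D)$ and $|D|$ have the same rational Betti numbers.*

*In particular, $L_{C/D}$ is the Hilbert function of a relative Stanley–Reisner ideal in $n$ variables.*

Conversely, every simplicial complex on at most $n$ vertices can be realized by faces of a standard simplex, and these are normal. This gives a complete characterization.

**Corollary 3.** *The $f^*$-vectors of pairs $D\subseteq C$, where $C$ has normal cells and at most $n$ lattice points, are exactly the $f$-vectors of relative simplicial complexes on $n$ vertices. These are described numerically in [CKS, Theorem 1].*

*For $D=\emptyset$, the possible $f^*$-vectors are exactly those allowed by the Kruskal–Katona theorem. The possible pairs of an $f^*$-vector and a sequence of rational Betti numbers are exactly those allowed by the Björner–Kalai theorem [BK].*

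By Theorem 1(b), the same inequalities hold for $cC$ whenever $c>d/2$, with no assumption on the cells.

These inequalities do not follow by combining the conclusions of [Br] and [BD, Theorem 12]. For example, in positive degrees the Hilbert function of
$$\mathbb Q[x_1,\dots,x_6,y]/(x_1^7,\ y^2,\ x_1y,\dots,x_6y)$$
is the polynomial with $f^*=(7,14,21,14,7)$, so it satisfies both conclusions. Corollary 3 excludes it, since $14$ edges support at most $16$ triangles.

## 2. Models and blocks

**Lemma 4.** *In a relative model, each nonconstant monomial with support in $\Delta\setminus\Gamma$ has a smallest cell $F$, its* carrier, *such that its support lies in $\Delta_F$. Exactly $L_{\operatorname{relint}F}(k)$ of these monomials have degree $k$ and carrier $F$. Hence*
$$L_{C/D}=H_\Delta-H_{\Delta_D\cup\Gamma}.$$
*In a model, the vertices can be identified with the lattice points of $|C|$ so that $v\in\operatorname{relint}\kappa(v)$.*

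*Proof.* Carriers exist because $\Delta_F\cap\Delta_G=\Delta_{F\cap G}$, which we read as $\{\emptyset\}$ if $F\cap G=\emptyset$. Let $m_F(k)$ count the monomials of degree $k$ with carrier $F$. Then
$$\sum_{G\subseteq F}m_G=L_F=\sum_{G\subseteq F}L_{\operatorname{relint}G}.$$
Induction on dimension gives $m_F=L_{\operatorname{relint}F}$. Summing over $F\notin D$ gives the formula, and $k=1$ gives the last claim. ∎

Fix a lattice triangulation $T$ of $C$ with vertex set $V$, and identify simplices with their vertex sets. For a subcomplex $Z\subseteq T$ and a cell $F$, let $Z_F$ be the subcomplex induced on $V\cap F$. Write
$$\mathcal H(Z)=\sum_{k\ge0}H_Z(k)t^k,\qquad \operatorname{St}(\sigma)=\{\rho:\rho\cup\sigma\in T\}.$$
Here $H_Z(0)=1$, and $H_Z(k)=0$ for $k<0$.

The *height* $\operatorname{ht}b$ of $b\in\operatorname{Box}(\sigma)$ is its last coordinate. It satisfies $1\le\operatorname{ht}b\le|\sigma|-1$.

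A lattice point in the cone over $F\times\{1\}$ is uniquely a positive combination of the vectors $(v,1)$, with $v$ ranging over a simplex of $T_F$. Splitting the coefficients into integer and fractional parts gives the decomposition of Betke and McMullen [BM]:
$$1+\sum_{k\ge1}L_F(k)t^k=\mathcal H(T_F)+\sum_{\emptyset\ne\sigma\in T_F}\ \sum_{b\in\operatorname{Box}(\sigma)}t^{\operatorname{ht}b}\,\mathcal H(\operatorname{St}(\sigma)_F).\tag{1}$$

A *block* over $\sigma\in T$ consists of a nonempty set $J\subsetneq\sigma$ and a complex $Y$ of one of two kinds.

* *First kind:* $Y=\operatorname{St}(\sigma)$.
* *Second kind:* $Y=\{\rho\in\operatorname{St}(\sigma):J_1\not\subseteq\rho,\ J_2\not\subseteq\rho\}$, where $J,J_1,J_2$ are pairwise disjoint nonempty sets whose union is a proper subset of $\sigma$.

The *weight* of the block is $j=|J|$. Its *base* is $B=\{\rho\in Y:J\not\subseteq\rho\}$.

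Suppose $\sigma\subseteq F$. The face ring of $\operatorname{St}(\sigma)_F$ is a polynomial ring in the variables of $\sigma$ over the face ring of the link. So the square-free monomials with supports $J_1,J_2,J$ form a regular sequence. For a block of the second kind this gives
$$\mathcal H(Y_F)=(1-t^{|J_1|})(1-t^{|J_2|})\,\mathcal H(\operatorname{St}(\sigma)_F).\tag{2}$$
For both kinds we get
$$H_{B_F}(m)=H_{Y_F}(m)-H_{Y_F}(m-j).\tag{3}$$
Both $Y_F$ and $B_F$ are cones, since any vertex of $\sigma$ outside the chosen sets is an apex.

**Proof of Theorem 1(a).** For each $\sigma$ and each $b\in\operatorname{Box}(\sigma)$, choose a block of the first kind over $\sigma$ with weight $\operatorname{ht}b$. Let $\Delta$ be the disjoint union of $T$ and one copy of $Y$ for each block. Let $\Gamma$ consist of $\emptyset$ and the corresponding copies of $B$.

Send a vertex $v$ of $T$ to the smallest cell containing it. Send a copy of $v$ in a block over $\sigma$ to the smallest cell containing $\sigma\cup\{v\}$. Then $\Delta_F$ is the disjoint union of $T_F$ and the complexes $Y_F$ with $\sigma\subseteq F$. Equations (1) and (3) give $H_{\Delta_F}-H_{\Gamma_F}=L_F$. ∎

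## 3. Proof of Theorem 1(b)

Assume $2c\ge s(T)$, and index the cells of $cC$ by those of $C$. We start from the $c$-th edgewise subdivision of $T$ and attach one mapping cylinder per block. This works only for blocks of weight at most $c$, whereas heights may be almost $2c$. Step 1 removes this obstacle.

### Step 1: trading high box points for blocks of small weight

The map $b\mapsto\bar b=\sum_{v\in\sigma}(v,1)-b$ is an involution of $\operatorname{Box}(\sigma)$. Consider an orbit, with heights $j=\operatorname{ht}b\le j'=\operatorname{ht}\bar b$. Then $j+j'=|\sigma|\le2c$.

If $j'\le c$, choose for each element of the orbit a block of the first kind over $\sigma$ whose weight is the height of that element.

If $j'>c$, then $j<c$, and we use the identity
$$t^j+t^{j'}=t^c+t^{j+j'-c}+t^j(1-t^{c-j})(1-t^{j'-c}).\tag{4}$$
Choose three blocks over $\sigma$:

* Two are of the first kind, with weights $c$ and $j+j'-c$. They exist because $1\le j+j'-c\le c<|\sigma|$.
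* One is of the second kind, with $|J|=j$, $|J_1|=c-j$ and $|J_2|=j'-c$. It exists because these sizes are positive and sum to $j'<|\sigma|$.

We obtain a family of blocks $\beta$, with data $\sigma_\beta,Y^\beta,B^\beta$ and weights $1\le j_\beta\le c$. By (1), (2) and (4), for every cell $F$ and every $m\geq 1$,
$$L_F(m)=H_{T_F}(m)+\sum_{\beta:\ \sigma_\beta\subseteq F}H_{Y^\beta_F}(m-j_\beta).\tag{5}$$

### Step 2: sorting words of unequal length

We use a variant of Sturmfels' sorting [Stu, Chapter 14]. Order $V$ totally. A *word* is a weakly increasing, possibly empty, finite sequence $u=(u_1,\dots,u_{\ell(u)})$ in $V$. Its *content* $\operatorname{ct}(u)\in\mathbb Z_{\geq0}^V$ records the multiplicities of its letters.

Write $u\preceq v$ if both of the following hold:

1. $\ell(u)\ge\ell(v)$, and $u_i\le v_i$ for all $i\le\ell(v)$;
2. $v_i\le u_{i+1}$ whenever both letters exist.

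This relation is reflexive. Call a set or multiset of words *sorted* if any two members $u,v$ satisfy $u\preceq v$ or $v\preceq u$. Its *support* is the set of all letters that occur.

**Lemma 5.** *Let $\ell_1\ge\dots\ge\ell_k\ge0$, and let $a\in\mathbb Z_{\geq 0}^V$ have coordinate sum $\sum_i\ell_i$. There is exactly one sorted multiset of $k$ words with these lengths and with total content $a$.*

*Proof.* Take the Young diagram with column lengths $\ell_1,\dots,\ell_k$. Write the letters of $a$ into it in weakly increasing order, row by row. The columns form a sorted multiset.

Conversely, take a sorted multiset with the given lengths and content. Condition 1 alone defines a partial order on words, and the multiset is a chain in this order. List it as $u^1,\dots,u^k$ accordingly. By antisymmetry of this order and reflexivity of $\preceq$, we have $u^p\preceq u^q$ for all $p\le q$.

Use these words as the columns of the diagram. Condition 1 makes each row weakly increasing. Condition 2 makes the last entry of each row at most the first entry of the next row. So the filling is the one above. ∎

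### Step 3: the complex

Call words of length $c$ *long*. For $Z\subseteq T$, let $Z^{(c)}$ be the complex of sorted sets of long words whose support is a face of $Z$. This is the edgewise subdivision of $Z$ (see [BW]).

For each block $\beta$, introduce one new vertex for every word of length $c-j_\beta$ with support in $Y^\beta$. Call these the *short words* of $\beta$. Different blocks receive disjoint sets of new vertices. If $j_\beta=c$, there is just one, the empty word.

Let $M^\beta$ consist of the sorted sets of long words and short words of $\beta$ that satisfy at least one of the following:

* the support is a face of $B^\beta$;
* all the words are short, and the support is a face of $Y^\beta$.

This family is closed under taking subsets. Define
$$\Delta=T^{(c)}\cup\bigcup_\beta M^\beta .$$

For a long word $u$, let $\kappa(u)$ be the smallest cell containing its support. For a short word $w$ of $\beta$, let $\kappa(w)$ be the smallest cell containing its support and $\sigma_\beta$. Since $Y^\beta\subseteq\operatorname{St}(\sigma_\beta)$, these cells exist, and every face of $\Delta$ lies in some $\Delta_F$. From the definitions,
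$$\Delta_F=(T_F)^{(c)}\cup\bigcup_{\beta:\ \sigma_\beta\subseteq F}M^\beta_F,\tag{6}$$
where $M_F^\beta$ is defined like $M^\beta$, using $Y^\beta_F$ and $B^\beta_F$. The faces of $M^\beta_F$ with no short word form $(B^\beta_F)^{(c)}\subseteq(T_F)^{(c)}$. Its other faces lie in no other term of (6).

### Step 4: the Hilbert function

Monomials are multisets of vertices, so Lemma 5 gives
$$H_{(T_F)^{(c)}}(k)=H_{T_F}(ck).$$

Fix $\beta$ with $\sigma_\beta\subseteq F$, and drop it from the notation. Consider the monomials of degree $k$ supported on $M_F$ that have exactly $l$ short factors, counted with multiplicity. By Lemma 5, their number is $H_{B_F}(ck-jl)$ for $l<k$, and $H_{Y_F}(ck-jk)$ for $l=k$. By (3), the sum over $l\ge1$ telescopes:
$$\sum_{l=1}^{k-1}\Big(H_{Y_F}(ck-jl)-H_{Y_F}(ck-j(l+1))\Big)+H_{Y_F}(ck-jk)=H_{Y_F}(ck-j).$$
With (5) and (6), this gives $H_{\Delta_F}(k)=L_F(ck)=L_{cF}(k)$. So $\Delta$ is a model of $cC$.

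### Step 5: the topology

Keep $\beta$ and $F$ as in Step 4. Define $\varphi:|M_F|\to\mathbb R^V\times\mathbb R$, affine on each simplex, by sending a long word $u$ to $(\operatorname{ct}u,0)$ and a short word $w$ to $(\operatorname{ct}w,1)$.

Let $X$ be the set of $(x,h)\in\mathbb R_{\ge0}^V\times[0,1]$ such that $\sum_vx_v=c-jh$ and
$$\operatorname{supp}x\in B_F\ \text{ if }h<1,\qquad \operatorname{supp}x\in Y_F\ \text{ if }h=1.$$
This is a finite union of rational polytopes, and it contains the image of $\varphi$.

The map $\varphi$ is a bijection from the points with rational barycentric coordinates to the rational points of $X$. Indeed, after clearing a common denominator $k$, a preimage of $(x,h)$ is a sorted multiset of $k$ words, $kh$ of them short, with content $kx$. Lemma 5 gives both existence and uniqueness.

The image of $\varphi$ is compact, so it is all of $X$. For two closed simplices of $M_F$, the pairs of points with equal image form a rational polytope. Its rational points are dense, and at each of them the two points coincide. So $\varphi$ is injective, and hence a homeomorphism onto $X$. The same argument with long words alone gives $|Z^{(c)}|\cong|Z|$ for every $Z\subseteq T$.

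If $j=c$, then $X$ is a cone. If $j<c$, then dividing $x$ by $c-jh$ identifies $X$ with
$$(|B_F|\times[0,1])\cup(|Y_F|\times\{1\}),$$
which deformation retracts onto the cone $|Y_F|$. In both cases $M_F$ is contractible.

By (6), $\Delta_F$ is built from $(T_F)^{(c)}\cong F$ by attaching the contractible complexes $M_F^\beta$ one at a time, each along the contractible subcomplex $(B_F^\beta)^{(c)}$. Therefore $\Delta_F$ is contractible.

Finally, the covers $\{F\}_{F\in D}$ of $|D|$ and $\{\Delta_F\}_{F\in D}$ of $\Delta_D$ have the same nerve, and all their nonempty intersections are contractible. The nerve theorem gives $\Delta_D\simeq|D|$. ∎

## 4. Sharpness

Let $b\in\mathbb Q^{d+1}$ have integer coordinate sum. Let $P_b=\operatorname{conv}(e_0,\dots,e_d)$, taken with respect to the lattice $\mathbb Z^{d+1}+\mathbb Zb$. The lattice points of $kP_b$ are the vectors $\{ib\}+a$ with coordinate sum $k$. Here $i\in\mathbb Z$, $a\in\mathbb Z_{\ge0}^{d+1}$, and braces denote coordinatewise fractional parts.

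**Proof of Theorem 1(c).** *Case $c<d/2$.* Then $d+1\ge2c+2$. Let $b$ have $c+1$ coordinates equal to $1/r$, another $c+1$ equal to $(r-1)/r$, and the rest zero. The $r-1$ nonzero vectors $\{ib\}$ all have coordinate sum $c+1$. So for $P=P_b$,
$$L_P(c)=\binom{c+d}{d},\qquad L_P(2c)\ge r-1 .$$
For large $r$ we get $L_P(2c)>\binom{L_P(c)+1}{2}$. Then $L_{cP}$ is not the Hilbert function of any standard graded algebra, so $cP$ has no model.

*Case $d=2c$.* Here $c\ge2$. Let $b$ have $c+2$ coordinates equal to $1/3$ and $c-1$ equal to $2/3$, and put $P=P_b$. The vectors $b$ and $\{2b\}$ are strictly positive, with coordinate sums $c$ and $c+1$. The lattice points of $cP$ are $b$ and $m=\binom{c+d}{d}$ integer vectors.

Suppose a model exists, and identify its vertices with these points by Lemma 4. Any two of the integer vectors together have at most $2c<d+1$ nonzero coordinates, so they lie in a common facet. Hence every quadratic monomial with carrier $cP$ involves $b$. There are at most $m+1$ such monomials.

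On the other hand, the relative interior of $2cP$ contains $m$ points of the form $b+a$. It also contains $\binom{c-1+d}{d}\ge d+1$ points of the form $\{2b\}+a$. This contradicts Lemma 4. ∎

**Example 6 (models without normality; compare [EW]).** Let $d\ge5$ and $d/2<c\le d-2$. Take
$$b=\tfrac1d(d-1,\dots,d-1,\ d-2,\ 1),$$
which has coordinate sum $d-1$. For $kc\ge d-1$, the lattice point $b+(kc-d+1)e_0$ of $kcP_b$ has last coordinate $1/d$.

If it were a sum of lattice points of $cP_b$, one summand would have last coordinate $1/d$. That summand would lie in $b+\mathbb Z_{\ge0}^{d+1}$, so its coordinate sum would be at least $d-1>c$, which is impossible. Thus $cP_b$ is not normal and has no unimodular triangulation. It has a model by Theorem 1(b).

**Example 7 (lattice vertices are needed).** Even the bare conclusion of [BD, Theorem 5] fails for rational relative complexes whose Ehrhart function is a polynomial.

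Let $w(k)$ and $u(k)$ count the positive integer solutions of $2x+y+z=k$ and of $2x+z=k$, respectively. Comparing the first two parts of a composition of $k$ into three parts gives $\binom{k-1}{2}=2w(k)+u(k)$.

Take the disjoint union of the interval $[\frac12,1)$ and two open standard tetrahedra, each with the wall $x_0=x_1$ removed. Its Ehrhart function is
$$k-1-u(k)+2\binom{k-1}{3}-2w(k)=\binom{k-1}{1}-\binom{k-1}{2}+2\binom{k-1}{3}.$$
Here $f_2^*=-1$, which is impossible for a relative Stanley–Reisner ideal.

## 5. Proof of Theorem 2

We show that the operations of Kalai's symmetric algebraic shifting can be applied to toric face rings without adding variables.

Let $K=\mathbb Q$ and $S=K[x_1,\dots,x_n]$, with graded maximal ideal $\mathfrak m$. Write $\beta_{i,t}(M)=\dim_K\operatorname{Tor}^S_i(M,K)_t$. A nonzero $\beta_{i,i+j}$ is *extremal* if $\beta_{p,p+q}=0$ for all other pairs $(p,q)$ with $p\ge i$ and $q\ge j$. For a monomial $u$, let $\max u$ and $\min u$ be the largest and smallest indices of its variables.

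We use the following published facts, all of which can be found in [HH].

* **(F1)** The reverse lexicographic generic initial ideal $\operatorname{gin}I$ of a graded ideal is strongly stable and has the same Hilbert function as $I$. The operation preserves inclusions. It also preserves the positions and values of the extremal Betti numbers [BCP].
* **(F2)** [EK] If $G$ is strongly stable, then $\beta_{i,i+j}(G)=\sum_u\binom{\max u-1}{i}$, summed over the minimal generators $u$ of degree $j$. Every monomial of $G$ can be written as $uw$, where $u$ is a minimal generator and either $w=1$ or $\max u\le\min w$.
* **(F3)** [AHH] For $u=x_{i_1}\cdots x_{i_j}$ with $i_1\le\dots\le i_j$, put $u^\sharp=x_{i_1}x_{i_2+1}\cdots x_{i_j+j-1}$. Let $G$ be strongly stable, and suppose $u^\sharp\in S$ for all its minimal generators $u$. Then these monomials generate the Stanley–Reisner ideal $G^\sharp$ of a shifted complex, and $G^\sharp$ has the same graded Betti numbers as $G$.
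* **(F4)** (Hochster's formula.) A simplicial complex $\Sigma$ with vertices in $\{1,\dots,n\}$ satisfies $\beta_{n-q,n}(S/I_\Sigma)=\dim\widetilde H^{q-1}(\Sigma;K)$.

Put $\Sigma(\emptyset)=\{\emptyset\}$. From now on, $D$ is a nonempty subcomplex.

### Step 1: the rings

Let $R_D$ be the toric face ring of $D$. It has a basis of elements $\chi^z$, where $z$ runs over the lattice points in the cone over $|D|\times\{1\}$, and it is graded by the last coordinate. The product $\chi^z\chi^{z'}$ is $\chi^{z+z'}$ if $z$ and $z'$ lie in the cone over a common cell, and zero otherwise. The Hilbert function of $R_D$ in positive degrees is $L_D$.

For $D'\subseteq D$, sending the basis elements outside $R_{D'}$ to zero is a surjective ring map $R_D\to R_{D'}$. Normality says that $R_C$ is generated by its $n$ basis elements of degree one. So $R_D=S/I_D$ for graded ideals satisfying $I_D\subseteq I_{D'}$ whenever $D'\subseteq D$.

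### Step 2: local cohomology

We claim that
$$H^q_{\mathfrak m}(R_D)_t=0\quad(t>0),\qquad H^q_{\mathfrak m}(R_D)_0\cong\widetilde H^{q-1}(|D|;K).\tag{7}$$
This is a case of the formula of Brun, Bruns and Römer [BBR]. Here is a short proof.

For a cell $F$, the normal monoid ring $R_F$ is Cohen–Macaulay, and its canonical module is spanned by the interior lattice points of the cone [BH, Theorem 6.3.5]. These points have positive degree. By local duality, $H^q_{\mathfrak m}(R_F)_t=0$ for all $q$ and all $t\ge0$.

Let $F_1,\dots,F_r$ be the maximal cells of $D$. Put $F_A=\bigcap_{i\in A}F_i$ and $R_\emptyset=K$. The alternating restriction maps give a complex
$$0\to R_D\to E^0\to E^1\to\cdots,\qquad E^p=\bigoplus_{|A|=p+1}R_{F_A}.$$
It is exact, because in multidegree $z$ it is the augmented cochain complex of the simplex on those $i$ for which the cone over $F_i$ contains $z$.

Consider the spectral sequence $H^q_{\mathfrak m}(E^p)\Rightarrow H^{p+q}_{\mathfrak m}(R_D)$ in degrees $t\ge0$. The only nonzero terms have $q=t=0$ and $F_A=\emptyset$. They form the cochain complex of the simplex on $\{1,\dots,r\}$ relative to the nerve of the $F_i$. This nerve is homotopy equivalent to $|D|$, which proves (7).

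### Step 3: Betti numbers

Tensoring the Čech complex of $R_D$ with the Koszul complex on $x_1,\dots,x_n$ gives the standard spectral sequence
$$\operatorname{Tor}^S_p(H^q_{\mathfrak m}(R_D),K)\Rightarrow\operatorname{Tor}^S_{p-q}(R_D,K).$$
In degree $t$, the left side is a subquotient of $\bigwedge^pK^n\otimes H^q_{\mathfrak m}(R_D)_{t-p}$. For $t\ge n$, equation (7) shows that it vanishes unless $p=t=n$.

In that case it is the degree-zero part of the socle of $H^q_{\mathfrak m}(R_D)$. This is all of $H^q_{\mathfrak m}(R_D)_0$, since the degree-one part vanishes. Therefore
$$\beta_{i,t}(R_D)=0\quad(t>n),\qquad \beta_{n-q,n}(R_D)=\dim\widetilde H^{q-1}(|D|;K).\tag{8}$$

### Step 4: shifting

Put $G_D=\operatorname{gin}I_D$. A nonzero Betti number $\beta_{i,t}$ with $t$ as large as possible is extremal. So by (F1), $I_D$ and $G_D$ have the same largest $t$, and the same Betti numbers in that degree. Hence (8) also holds for $S/G_D$.

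By (F2), a minimal generator $u$ of $G_D$ contributes a nonzero Betti number in degree $t=\max u+\deg u-1$. So $\max u+\deg u-1\le n$, which says exactly that $u^\sharp\in S$.

Let $\Sigma(D)$ be the shifted complex with Stanley–Reisner ideal $G_D^\sharp$. By (F3), $G_D^\sharp$ and $G_D$ have the same graded Betti numbers, and hence the same Hilbert function. This proves assertion 2. Assertion 3 follows from (8) and (F4).

For assertion 1, let $D'\subseteq D$ be nonempty, so that $G_D\subseteq G_{D'}$. By (F2), a minimal generator $u$ of $G_D$, written with weakly increasing indices, begins with a minimal generator $u'$ of $G_{D'}$. Then $(u')^\sharp$ divides $u^\sharp$. Thus $G_D^\sharp\subseteq G_{D'}^\sharp$, which means $\Sigma(D')\subseteq\Sigma(D)$. ∎

## 6. Two remaining questions

The assignment in Theorem 2 preserves inclusions but need not preserve intersections. I do not know whether every complex with normal cells has a model.

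For $d=2c\geq4$, Theorem 1(c) shows that models can fail to exist. It does not decide whether $L_{cC}$ alone is always the Hilbert function of a Stanley–Reisner ring. Theorem 1(b) and the proof of (c) settle that weaker question for all $d\ne2c$.

## References

* [AHH] A. Aramova, J. Herzog, T. Hibi, *Shifting operations and graded Betti numbers*, J. Algebraic Combin. 12 (2000).
* [BBR] M. Brun, W. Bruns, T. Römer, *Cohomology of partially ordered sets and local cohomology of section rings*, Adv. Math. 208 (2007).
* [BCP] D. Bayer, H. Charalambous, S. Popescu, *Extremal Betti numbers and applications to monomial ideals*, J. Algebra 221 (1999).
* [BD] F. Breuer, A. Dall, *Viewing counting polynomials as Hilbert functions via Ehrhart theory*, arXiv:0911.5109.
* [BDHV] M. Beck, D. Deligeorgaki, M. Hlavacek, J. Valencia-Porras, *Inequalities for $f^*$-vectors of lattice polytopes*, arXiv:2210.12271.
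* [BGT] W. Bruns, J. Gubeladze, N. V. Trung, *Normal polytopes, triangulations, and Koszul algebras*, J. Reine Angew. Math. 485 (1997).
* [BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge, 1998.
* [BK] A. Björner, G. Kalai, *An extended Euler–Poincaré theorem*, Acta Math. 161 (1988).
* [BM] U. Betke, P. McMullen, *Lattice points in lattice polytopes*, Monatsh. Math. 99 (1985).
* [Br] F. Breuer, *Ehrhart $f^*$-coefficients of polytopal complexes are non-negative integers*, Electron. J. Combin. 19(4) (2012), P16.
* [BW] F. Brenti, V. Welker, *The Veronese construction for formal power series and graded algebras*, arXiv:0712.2645.
* [CKS] G. Codenotti, L. Katthän, R. Sanyal, *On $f$- and $h$-vectors of relative simplicial complexes*, arXiv:1711.02729.
* [EK] S. Eliahou, M. Kervaire, *Minimal resolutions of some monomial ideals*, J. Algebra 129 (1990).
* [EW] G. Ewald, U. Wessels, *On the ampleness of invertible sheaves in complete projective toric varieties*, Results Math. 19 (1991).
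* [HH] J. Herzog, T. Hibi, *Monomial Ideals*, Springer, 2011.
* [KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal Embeddings I*, Springer, 1973.
* [Liu] G. Liu, *Unimodular triangulations of sufficiently large dilations*, arXiv:2112.04654.
* [St] R. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.
* [Stu] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, AMS, 1996.
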